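\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathcal R}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\inj}{inj}\DeclareMathOperator{\Sec}{Sec}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}\newtheorem{remark}[lemma]{Remark}

\title[Reconstruction from few distances per point]{Optimal reconstruction of a Riemannian manifold from few noisy distances per point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ points be sampled from an unknown compact $n$-dimensional Riemannian manifold with bounded curvature. Suppose that the geodesic distance from each point is measured, with noise of fixed size, to only about $\Delta$ other points. We determine how accurately the manifold can be reconstructed in the Lipschitz distance, for every $\Delta$ between a constant and $N^{1/(n+4)}$. The optimal error is $1/(\Delta\log^2N)$, up to a power of the logarithm of this quantity, in every dimension. The upper bound uses no derivatives of the curvature and no knowledge of the noise law. It remains valid for bounded $\Delta$, when the individual points cannot be located. The lower bound comes from two metrics on a torus that differ by a small twist which the data cannot detect.
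\end{abstract}

\maketitle

\noindent{\bf Keywords:} Manifold learning, missing data, geometric Whitney problem, minimax rates.

\section{Introduction}

Suppose that $N$ points are drawn at random from an unknown Riemannian manifold $(M,g)$, and that some of their geodesic distances are measured with random errors. Fefferman, Ivanov, Lassas and Narayanan \cite{FILN} proved that if a fixed proportion of the $N^2$ distances is available, then one can build an abstract manifold $(M^*,g^*)$ close to $(M,g)$ in the Lipschitz distance. In this paper we ask how much data such a reconstruction needs. We let each point take part in only about $\Delta$ measurements, where $\Delta$ is much smaller than $N$, and find the best possible accuracy as a function of $N$ and $\Delta$.

\subsection{The main result}

Let $n\ge2$. Let $(M,g)$ be a closed connected $n$-dimensional manifold and $\mu$ a probability measure on $M$ such that
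\begin{equation}\label{geom}
|\Sec_M|\le\Lambda^2,\quad \diam M\le D,\quad \inj M\ge i_0,\quad 0<\rho_{min}\le \frac{d\mu}{dV_g}\le\rho_{max}.
\end{equation}
We write $d$ for the geodesic distance.

\begin{definition}\label{def1}
The points $X_1,\dots,X_N$ are independent with law $\mu$. For $i<j$ let $D_{ij}=d(X_i,X_j)+\eta_{ij}$. The errors $\eta_{ij}$ are i.i.d.\ and independent of everything else, with $\E\eta_{ij}=0$ and $\E\eta_{ij}^4\le\beta$.
\end{definition}

\begin{definition}\label{def2}
Given the points, let $Y_{ij}\in\{0,1\}$, $i<j$, be independent with
$$\Prob(Y_{ij}=1\mid X_1,\dots,X_N)=\frac\Delta N\,\Psi(X_i,X_j).$$
Here $\Psi:M\times M\to[0,1]$ is symmetric, $H$-Lipschitz in each variable, and
\begin{equation}\label{Psi}
\Psi(x,x)\ge\psi_0>0,\qquad |\Psi(x,y)-\sqrt{\Psi(x,x)\Psi(y,y)}|\le Hd(x,y)^2 .
\end{equation}
The \emph{data} are the pairs $ij$ with $Y_{ij}=1$ and the values $D_{ij}$ for these pairs.
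\end{definition}

Every smooth symmetric $\Psi$ that is positive on the diagonal satisfies \eqref{Psi} for some $H$. Thus all pairs may be treated alike, or distant pairs may never be measured. The manifold, the points, $\mu$, $\Psi$ and the law of the errors are unknown. We know $\Delta$ and the \emph{a priori constants} $n,\Lambda,D,i_0,\rho_{min},\rho_{max},\beta,H,\psi_0$. The accuracy is governed by the single quantity
$$\RR=\Delta\log^2N .$$

\begin{theorem}\label{thm1}
There are $\Delta_0$ and $C$, depending only on the a priori constants, with the following property. Let $\Delta_0\le\Delta\le N^{1/(n+4)}$ and
$$\delta=C\,\frac{\log^3\RR}{\RR}.$$
Then, with probability at least $1-C/N$, one can construct from the data a smooth closed Riemannian manifold $(M^*,g^*)$ such that:
\begin{enumerate}
\item There is a diffeomorphism $\Phi:M^*\to M$ with
$$\frac1{1+\delta}\le\frac{d(\Phi(x),\Phi(y))}{d_{M^*}(x,y)}\le1+\delta\quad\hbox{for all }x\ne y.$$
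\item $|\Sec_{M^*}|\le C$ and $\inj M^*\ge1/C$.
\end{enumerate}
\end{theorem}

The construction computes a matrix of approximate distances in $N^C$ operations and passes it to the deterministic procedure recalled in Appendix A.

The next theorem shows that this rate cannot be improved, and that some threshold $\Delta_0$ is needed. We denote by $d_{Lip}$ the infimum of $\log L$ over $L$-bi-Lipschitz homeomorphisms.

\begin{theorem}\label{thm2}
Let $n\ge2$, and let the errors be Gaussian with variance $\sigma^2>0$. There are a priori constants and $c,C>0$, depending only on $n$ and $\sigma$, such that the following holds for $N\ge C$.
\begin{enumerate}
\item If $1\le\Delta\le N$, there are two admissible models whose data have total variation distance at most $C/N$, and whose manifolds satisfy
$$d_{Lip}(M_0,M_1)\ge\frac{c}{\RR\,(\log\log N)^4}\ge\frac{c}{\RR\log^4\RR}.$$
\item If $\Delta<1$, there are two admissible models on non-homeomorphic manifolds whose data have total variation distance at most $\Delta$.
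\end{enumerate}
\end{theorem}

\begin{remark}
By the triangle inequality, in case (1) no estimator has error below $\frac12d_{Lip}(M_0,M_1)$ with probability $2/3$ in both models. So the minimax error is $\RR^{-1+o(1)}$ throughout the range of Theorem \ref{thm1}. The two ends of this range are as follows.

(a) If $\Delta\ge\Delta_0$ is fixed, so that only $O(N)$ distances are measured, then $N=\exp(\delta^{-1/2+o(1)})$ points are necessary and sufficient for accuracy $\delta$.

(b) If $N$ is to be polynomial in $1/\delta$, then $\delta^{-1+o(1)}$ measurements per point are necessary and sufficient. Up to logarithms, $\delta^{-(n+4)}$ points and $\delta^{-(n+5)}$ distances are enough. The theorem of \cite{FILN} uses $\delta^{-3n}$ points and $\delta^{-6n}$ distances.
\end{remark}

\begin{remark}
We do not determine the optimal error for $\Delta>N^{1/(n+4)}$, or the best value of $\Delta_0$. Compared with \cite{FILN}, we assume less about the noise and more about the regularity of $\Psi$. Our failure probability is polynomial in $N$, and our curvature bound for $M^*$ depends on all the a priori constants.
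\end{remark}

\subsection{Idea of the proof and three sets of sample points}

The $\Delta$ measurements at a point locate it only to within about $\Delta^{-1/2}$. We nevertheless compute averages over much smaller regions, of diameter $h\approx\Delta^{-1/2}/\log N$. For this we split the indices into three sets $I_1,I_2,I_3$.

The set $I_1$ provides rough coordinates on $M$. With them we sort $I_2$ into cells of size $h_0\approx\Delta^{-1/2}$, allowing a few mistakes. Next we take the differences of the mean distances to neighbouring cells and divide them by $h_0$. These functions are bounded on all of $M$. Because $d$ has a corner on the diagonal, they are also coordinates on a cell, magnified by $1/h_0$. A polynomial of degree $k$ in them can therefore single out a region of size $h_0/k$.

For a point of $I_3$ we cannot evaluate this polynomial, but we have an almost unbiased estimate of it. The variance is roughly exponential in $k$. Since we average over about $N$ points, we can afford $k\approx\log N$.

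This gives the mean \emph{squared} distances between regions of size $h$. They determine the distances between the centres of mass of nearby regions with error $O(h^3)$, and hence the metric with error $O(h^2)$.

For the lower bound we place ripples of wavelength $h$ on two bands of a flat torus. Sliding one band by half a wavelength changes the shortest noncontractible loop by about $h^2$ in length. The law of the data is periodic in the amount of sliding, with period $h$. We show that it splits into independent pieces, each of which varies too slowly to oscillate with this period.

\subsection{Earlier results}

The passage from small deterministic errors to a manifold is due to Fefferman, Ivanov, Kurylev, Lassas and Narayanan \cite{FIKLN}. We use the version in \cite{FILN}. Fefferman, Marty and Ren \cite{FMR} treat dense data with more general noise and an unknown link function.

Sparse data were studied by Huang, Jiradilok and Mossel. In \cite{HJM1} they recover all distances in polynomial time when $\Delta\gg\sqrt N\log N$. In \cite{HJM2} they reach the error $\Delta^{-2/(n+5)}$, up to logarithms, when $\Delta\ge(\log N)^{\log\log N}$ and coarse clusters are supplied. Through Appendix A this gives the Lipschitz error $\Delta^{-4/(3n+15)}$. In \cite{HJM3} they treat general metric measure spaces, with $\Delta$ at least of order $\log N$. These works estimate the distance of every pair of sample points, which is impossible for bounded $\Delta$. Their lower bounds concern that task, and not the manifold itself. Dubin, Gorski and Michelen \cite{DGM} study bounded degree in a different model, where the connection radius shrinks and every edge certifies that its endpoints are close.

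We borrow several ideas. Averages over clusters serve as coordinates in \cite{HJM1}. Abbe, Li and Sly \cite{ALS} use weighted star counts and polynomial approximation to learn the leading spectral part of a graphon at bounded degree, and our polynomial estimates are star counts of this kind. Lemma \ref{coarse} follows max-norm matrix completion \cite{SS} and the use of Grothendieck's inequality in \cite{GV}. Section \ref{sec5} combines Riemannian centres of mass \cite{Ka} with the double centring of classical scaling. The splitting into independent pieces in Section \ref{sec6} is in the spirit of information percolation \cite{PW}.

\subsection{Application to random geometric graphs}

The method also applies when no distances are measured at all. Let $\phi:[0,\infty)\to[0,1]$ be non-increasing and $H$-Lipschitz, with $\phi(s)-\phi(t)\ge(t-s)/H$ for $0\le s\le t\le1/H$. Given the points, join $i$ and $j$ independently with probability $\frac\Delta N\phi(d(X_i,X_j))$. This is the model of \cite{HJM1}. If $\phi$ is unknown, the scale of $g$ cannot be determined.

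\begin{theorem}\label{thm3}
Theorem \ref{thm1} remains true when the data consist of this graph and $\phi$ is unknown, provided that $\delta$ is replaced by $\delta^{1/6}$ and $g$ by $\vartheta^2g$ for some $\vartheta\in[1/C,C]$.
\end{theorem}

We do not claim that the exponent $1/6$ is optimal.

\subsection{Notations}

Positive constants $c,C,c_0,C_0,\dots$ depend only on the a priori constants. The threshold $\Delta_0$ is chosen last, so we may assume that $\Delta$ and $N$ are large. We put $p=\Delta/N$ and $q=n+5$. By \eqref{geom} and volume comparison, $cr^n\le\mu(B(x,r))\le Cr^n$ for $0<r\le D$. Summing over dyadic annuli gives, for $t>0$,
\begin{equation}\label{tails}
\int d(x,y)^l\,(1+d(x,y)/t)^{-q}\,d\mu(y)\le Ct^{n+l},\qquad 0\le l\le4 .
\end{equation}
The sets $I_1,I_2,I_3\subset\{1,\dots,N\}$ are disjoint and have $a=\lfloor N/3\rfloor$ elements each.

\section{Reformulation of the main result for general kernels}

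We consider data $Z_{ij}=Z_{ji}\in\R^3$. Given the points $X=(X_1,\dots,X_N)$, the $Z_{ij}$ with $i<j$ are independent, and the law of $Z_{ij}$ is a fixed symmetric function of $(X_i,X_j)$. We assume that
\begin{equation}\label{Z}
\E(Z_{ij}\mid X)=p\,W(X_i,X_j),\qquad \E(|Z_{ij}|^2\mid X)\le Cp,
\end{equation}
where $W$ is symmetric, bounded by $C$ and $C$-Lipschitz. We also assume that for a constant $r_1$ and a fixed component $w$ of $W$ the following hold, where $\ell=d(x,x')$.

\smallskip
\noindent(S1) If $0<2\ell\le s\le r_1$, there are $y_\pm\in\overline B(x,s)$ such that $\pm(w(x',z)-w(x,z))\ge c\ell$ for all $z\in B(y_\pm,s/10)$.

\smallskip
\noindent(S2) If $2\ell\ge r_1$, there is a unit vector $e$ such that $e\cdot(W(x',z)-W(x,z))\ge c$ for all $z\in B(x,r_1/10)$.

\smallskip
\noindent Put $r_2=r_1/10$. Then for all $x\ne x'$ there are $y\in M$ and a unit vector $e$ with
\begin{equation}\label{sep}
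e\cdot(W(x',z)-W(x,z))\ge c\,d(x,x'),\qquad z\in B(y,r_2).
\end{equation}

\begin{proposition}\label{main}
Let $\Delta_0\le\Delta\le N^{1/(n+4)}$. In $N^C$ operations one can compute a number $h$ with $h^2\le C\RR^{-1}\log^3\RR$, a finite set $\mathcal L$, and a symmetric function $\widehat W:\mathcal L\times\mathcal L\to\R^3$, such that the following holds with probability at least $1-C/N$. There are a $Ch$-dense family of points $x_\lambda\in M$ and absolutely continuous probability measures $\nu_\lambda$, $\lambda\in\mathcal L$, with
\begin{equation}\label{concl}
\int d(x,x_\lambda)^4\,d\nu_\lambda(x)\le Ch^4,\qquad
\Big|\widehat W(\lambda,\lambda')-\iint W\,d\nu_\lambda\,d\nu_{\lambda'}\Big|\le Ch^4 .
\end{equation}
In particular, $\widehat W(\lambda,\lambda')=W(x_\lambda,x_{\lambda'})+O(h)$.
\end{proposition}

The proof occupies Sections \ref{sec3} and \ref{sec4}. We first check that both of our models are covered.

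\begin{lemma}\label{models}
The assumptions above hold for
$$Z_{ij}=Y_{ij}(1,D_{ij},D_{ij}^2),\qquad W=\Psi\cdot(1,\,d,\,d^2+\sigma^2),\qquad w=\Psi d,$$
where $\sigma^2=\E\eta_{ij}^2$. They also hold when $-Z_{ij}$ is the adjacency indicator in Theorem \ref{thm3} and $W=w=-\phi(d)$, the other components being zero.
\end{lemma}

\begin{proof}
Only (S1) and (S2) need an argument. Take $r_1$ so small that every $\exp_x^{-1}$ is $2$-Lipschitz on $B(x,2r_1)$. Also require $r_1\le\psi_0/(16H)$ in the first model and $r_1\le1/(2H)$ in the second.

For (S1), let $\gamma$ be the unit speed geodesic with $\gamma(0)=x$ and $\gamma(\ell)=x'$, and put $y_\pm=\gamma(\mp s)$. For $0\le t\le\ell$ and $z\in B(y_\pm,s/10)$, the angle at $\gamma(t)$ between $z$ and $y_\pm$ is acute, with sine at most $2/5$. The first variation formula gives $\pm(d(x',z)-d(x,z))\ge\ell/2$. This proves (S1) for $-\phi(d)$. In the first model $\Psi(x',z)\ge\psi_0/2$, so
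$$\pm(w(x',z)-w(x,z))\ge\psi_0\ell/4-2Hr_1\ell\ge\psi_0\ell/8.$$

In (S2) we have $d(x,z)\le r_1/10$ and $d(x',z)\ge 2r_1/5$. This proves (S2) for $-\phi(d)$. In the first model choose $e$ so that $e\cdot W$ is a positive multiple of $\Psi\cdot(d-r_1/4)$. This function is nonnegative at $(x',z)$ and at most $-c$ at $(x,z)$.
\end{proof}

\section{Coordinates at two scales}\label{sec3}

\subsection{Coordinates at the unit scale}

\begin{lemma}\label{coarse}
Let $I=I_1$ or $I_2$. From the $Z_{ij}$ with $i,j\in I$ one can compute sets $A_1,\dots,A_K\subset I$, $K\le C$, such that with probability at least $1-C/N$ the map
$$F(x)=\Big(\frac1a\sum_{j\in A_l}W(x,X_j)\Big)_{l=1}^K$$
satisfies $|F|\le C$ and $c\,d(x,x')\le|F(x)-F(x')|\le C\,d(x,x')$ for all $x,x'\in M$.
\end{lemma}

\begin{proof}
Let $\e>0$ be a small constant, fixed below. We first estimate the matrix $\mathsf W=(W(X_i,X_j))_{i,j\in I}$, one component at a time. Condition on the points. Let $\mathsf Z=(Z_{ij}/p)$, with zero diagonal, and put $\|\mathsf E\|=\max_{s,t\in\{\pm1\}^I}\sum\mathsf E_{ij}s_it_j$.

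The strictly upper triangular part $\mathsf E$ of $\mathsf Z-\mathsf W$ has independent centred entries of variance at most $C/p$. Symmetrization and the maximal inequality for $4^a$ Rademacher sums give
$$\E\|\mathsf E\|\le C\sqrt a\,\E\|\mathsf E\|_F\le Ca^2\Delta^{-1/2},$$
where $\|\cdot\|_F$ is the Frobenius norm. By the Efron--Stein inequality, the variance of $\|\mathsf E\|$ is at most $Ca^2/p$. Hence $\|\mathsf Z-\mathsf W\|\le Ca^2\Delta^{-1/2}$ with probability at least $1-C/N$.

Let $\mathcal K$ be the convex set of matrices $(\langle\alpha_i,\beta_j\rangle)$, where $\alpha_i,\beta_j$ are Hilbert space vectors with $|\alpha_i|\le R$ and $|\beta_j|\le1$. Round the second argument of $W$ to a $c\e$-net. This shows that, for a constant $R=R(\e)$, some $\mathsf W'\in\mathcal K$ satisfies $\|\mathsf W-\mathsf W'\|_F\le\e a$. Let $\widehat{\mathsf W}$ be the Frobenius projection of $\mathsf Z$ to $\mathcal K$, which is found by semidefinite programming. By Grothendieck's inequality,
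$$\|\widehat{\mathsf W}-\mathsf W'\|_F^2\le\langle\mathsf Z-\mathsf W',\widehat{\mathsf W}-\mathsf W'\rangle\le CR\,a^2\Delta^{-1/2}+\e a\|\widehat{\mathsf W}-\mathsf W'\|_F .$$
So $\|\widehat{\mathsf W}-\mathsf W\|_F\le3\e a$ when $\Delta_0$ is large.

Now use all three components. Call $i$ \emph{good} if the $i$th rows of $\widehat{\mathsf W}$ and $\mathsf W$ are within distance $\sqrt{\e a}$. At most $C\e a$ indices are bad. Let $\varrho(i,j)$ be $a^{-1/2}$ times the distance between rows $i$ and $j$ of $\widehat{\mathsf W}$. For any fixed radius, with probability $1-Ce^{-cN}$ every ball of that radius contains a fixed proportion of the points. Thus \eqref{sep} gives, for good $i,j$,
$$c\,d(X_i,X_j)-2\sqrt\e\le\varrho(i,j)\le C\,d(X_i,X_j)+2\sqrt\e ,$$
with $c,C$ independent of $\e$. Hence there are constants $t>0$ and $0<t'<r_2/2$ such that, for all small $\e$ and good $i,j$,
$$\varrho(i,j)\le5t\ \Rightarrow\ d(X_i,X_j)\le r_2/2,\qquad d(X_i,X_j)\le2t'\ \Rightarrow\ \varrho(i,j)\le t .$$
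There is also $\alpha>0$, independent of small $\e$, such that each ball of radius $t'$ contains at least $\alpha a$ good points.

Call $i$ \emph{popular} if its closed $\varrho$-ball of radius $t$ has at least $\alpha a$ elements. Choose a maximal family of popular indices at mutual $\varrho$-distance greater than $2t$. It has $K\le1/\alpha$ members. Let the $A_l$ be the closed $\varrho$-balls of radius $3t$ around them.

Given $x\ne x'$, take $y$ and $e$ from \eqref{sep}, and a good $i$ with $X_i\in B(y,t')$. Then $i$ is popular, so it is within $2t$ of the centre of some $A_l$. This $A_l$ contains at least $\alpha a$ good indices, and every good $j\in A_l$ has $X_j\in B(y,r_2)$. So the $l$th block of $F(x')-F(x)$ has scalar product at least $(c\alpha-C\e)\,d(x,x')$ with $e$. We fix $\e$ small enough. The upper bounds are immediate.
\end{proof}

We write $F_1$ and $F_2$ for the maps obtained from $I_1$ and $I_2$. They are unknown, but the weights that define them are known.

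\subsection{Cells}

In this subsection we condition on the points and data inside $I_1$, and assume that Lemma \ref{coarse} holds for $F_1$. Put
$$h_0=C_0\sqrt{\frac{\log\Delta}{\Delta}},\qquad C_0\ge1.$$

\begin{lemma}\label{rough}
If $C_0$ is large, then for $i\notin I_1$ one can compute from $(Z_{ij})_{j\in I_1}$ a vector $S_i$ with $\Prob(|S_i-F_1(X_i)|>h_0\mid X_i)\le h_0^q$.
\end{lemma}

\begin{proof}
Given $X_i$, each coordinate of $F_1(X_i)$ is the mean of an observed sum $\sum_j\xi_j$ of independent terms, with $\sum\E\xi_j^2\le v=C/\Delta$. Let $t=q\log\Delta$ and discard the terms with $|\xi_j|>\sqrt{v/t}$. This changes the mean by at most $\sqrt{vt}$. By Bernstein's inequality, the remaining sum is within $C\sqrt{vt}$ of its mean with probability at least $1-2\Delta^{-q}$. There are at most $C$ coordinates.
\end{proof}

Let $u$ range over a cubic grid of mesh comparable to $h_0$, in a known bounded set, such that every point of $F_1(M)$ is within $h_0$ of the grid. Define
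$$\pi_u(x)=\Prob(|S_i-u|\le3h_0\mid X_i=x),\qquad J_u=\{j\in I_2:\ |S_j-u|\le3h_0\}.$$
Then $\pi_u(x)\ge1/2$ if $|F_1(x)-u|\le2h_0$, and $\pi_u(x)\le h_0^q$ if $|F_1(x)-u|>4h_0$.

Call $u$ \emph{admissible} if $|J_u|\ge c_1h_0^nN$, where $c_1$ is a small constant. The pairs $(X_j,S_j)$ are i.i.d., the grid has at most $N^C$ points, and $Nh_0^{n+2}\ge\sqrt N$. By Chernoff's bound, the following two statements hold with probability at least $1-C/N$. Every $u$ within $h_0$ of $F_1(M)$ is admissible. For every $u$, at most $h_0^{n+2}N$ indices $j\in J_u$ have $|F_1(X_j)-u|>4h_0$.

Consequently, for admissible $u$ the set $\{x:|F_1(x)-u|\le4h_0\}$ is nonempty. It lies in a closed ball $B_u$ of radius $C_1h_0$ centred at one of its points $o_u$. We obtain
\begin{equation}\label{cell}
\pi_u\le h_0^q\ \hbox{ off }B_u,\qquad \int\pi_u\,d\mu\le Ch_0^n,\qquad \#\{j\in J_u:X_j\notin B_u\}\le Ch_0^2|J_u| .
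\end{equation}

\subsection{Magnified coordinates on a cell}

From now on we condition on all points and data inside $I_1\cup I_2$, and assume that the events above occur. For admissible $u$ put $\bar w_u(x)=|J_u|^{-1}\sum_{j\in J_u}w(x,X_j)$ and
$$G_u(x)=\Big(F_2(x),\ \Big(\frac{\bar w_v(x)-\bar w_u(x)}{h_0}\Big)_v\Big).$$
Here $v$ runs over the admissible grid points with $|v-u|\le C_2h_0$, so $G_u$ has at most $C$ coordinates. Note that
\begin{equation}\label{Gamma}
G_u(x)=\sum_{j\in I_2}\Gamma_jW(x,X_j)\quad\hbox{for known matrices with}\quad\|\Gamma_j\|\le Ch_0^{-n-1}/N .
\end{equation}

\begin{lemma}\label{local}
If $C_2$ is large, then $|G_u|\le R$ for a constant $R\ge1$, and
\begin{align*}
c\,d(x,x')\le|G_u(x)-G_u(x')|&\le C\,d(x,x')/h_0,&&x,x'\in M,\\
|G_u(x)-G_u(x')|&\ge c\,d(x,x')/h_0,&&x,x'\in B_u .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{cell}, $|\bar w_v(x)-w(x,o_v)|\le Ch_0$. Also $d(o_u,o_v)\le Ch_0$, so $G_u$ is bounded. The first line follows from Lemma \ref{coarse} and the Lipschitz bound for $w$.

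Let $x,x'\in B_u$ and apply (S1) with $s=40C_1h_0$. Choose grid points $v_\pm$ within $h_0$ of $F_1(y_\pm)$. They are admissible, and $|v_\pm-u|\le C_2h_0$ for a suitable $C_2$. Since $y_\pm\in B_{v_\pm}$, we have $B_{v_\pm}\subset B(y_\pm,s/10)$. By \eqref{cell},
$$\pm\big(\bar w_{v_\pm}(x')-\bar w_{v_\pm}(x)\big)\ge(c-Ch_0^2)\,d(x,x').$$
Subtracting the coordinates of $G_u$ indexed by $v_+$ and $v_-$ proves the second line.
\end{proof}

\section{Averages over regions smaller than a cell}\label{sec4}

Let $c_0$ be a small constant, fixed below, and put
$$k=1+\Big\lfloor\frac{c_0\log N}{\log\RR}\Big\rfloor,\qquad h=\frac{h_0}{k}.$$
Then $k\le\log N$ and $\RR^{-1}\le h^2\le C\RR^{-1}\log^3\RR$.

\subsection{Deterministic estimates for the weights}

Let $T_{2k-1}$ be the Chebyshev polynomial, so that $|T_{2k-1}(\sin t)|=|\sin((2k-1)t)|$. Put
$$P(y)=\Big(\frac{T_{2k-1}(t)}{(2k-1)t}\Big)^{2q},\qquad t=\frac{|y|}{4R}.$$
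This is a polynomial in $y$ of degree $4q(k-1)$, and
\begin{equation}\label{P}
0\le P(y)\le\min\{1,C(1+k|y|)^{-2q}\}\ \hbox{ if }|y|\le4R,\qquad P(y)\ge c\ \hbox{ if }|y|\le1/k .
\end{equation}
For $|z|\le2R$, the absolute values of the coefficients of $P(\,\cdot-z)$ sum to at most $C^{k-1}$.

A \emph{label} is a pair $\lambda=(u,z)$, where $u$ is admissible and $z$ belongs to a fixed $\frac1{2k}$-net of the ball $|z|\le2R$. There are at most $N^C$ labels. Define
$$\kappa_\lambda(x)=\pi_u(x)\,P(G_u(x)-z),\qquad m_\lambda=\int\kappa_\lambda\,d\mu .$$

\begin{lemma}\label{weights}
There is $c_2>0$ with the following properties.
\begin{enumerate}
\item If $m_\lambda\ge c_2h^n$, there is $x_\lambda\in M$ with $\kappa_\lambda\le C(1+d(\cdot,x_\lambda)/h)^{-q}$ on $M$.
\item The points $x_\lambda$ with $m_\lambda\ge3c_2h^n$ are $Ch$-dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x\in M$, choose $u$ within $h_0$ of $F_1(x)$ and $z$ within $\frac1{2k}$ of $G_u(x)$. By Lemma \ref{local} and \eqref{P}, $\kappa_\lambda\ge c$ on $B(x,ch)$. So $m_\lambda\ge3c_2h^n$ for a constant $c_2$, which we now fix.

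Next let $\lambda$ be any label with $m_\lambda\ge c_2h^n$. Let $x_\lambda$ minimize $|G_u-z|$ on $B_u$, and let $t$ be the minimum. On $B_u$ we have $|G_u-z|\ge\max\{t,c\,d(\cdot,x_\lambda)/h_0\}$, and hence
\begin{equation}\label{in}
\kappa_\lambda\le C(1+kt)^{-q}(1+d(\cdot,x_\lambda)/h)^{-q}\quad\hbox{on }B_u .
\end{equation}
Let $x'$ minimize $|G_u-z|$ on $M$. Off $B_u$, we get $\kappa_\lambda\le Ch_0^q(1+kd(\cdot,x'))^{-q}$ in the same way from \eqref{cell} and the global lower bound in Lemma \ref{local}. Thus \eqref{tails} gives
$$c_2h^n\le m_\lambda\le Ch^n(1+kt)^{-q}+Ch_0^5h^n .$$
Since $h_0$ is small, $t\le C/k$. Therefore $k|G_u-z|\ge ck\,d(\cdot,x_\lambda)-C$ on $M$, and off $B_u$
$$\kappa_\lambda\le Ch_0^q(1+kd(\cdot,x_\lambda))^{-q}\le C(1+d(\cdot,x_\lambda)/h)^{-q}.$$
Together with \eqref{in} this proves (1).

For the label chosen at the start, $x$ and $x_\lambda$ both lie in $B_u$, and $|G_u(x)-G_u(x_\lambda)|\le C/k$. So $d(x,x_\lambda)\le Ch$, which proves (2).
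\end{proof}

\subsection{Probabilistic estimates for the weights}

Put $\e=1/(5(n+4))$.

\begin{lemma}\label{unbiased}
If $c_0$ is small, then for $i\in I_3$ and $\lambda=(u,z)$ one can compute from $(Z_{ij})_{j\in I_1\cup I_2}$ a number $U_i^\lambda$ such that
$$|\E(U_i^\lambda\mid X_i)-\kappa_\lambda(X_i)|\le N^{\e-1}\pi_u(X_i),\qquad \E((U_i^\lambda)^2\mid X_i)\le N^\e\pi_u(X_i).$$
\end{lemma}

\begin{proof}
Condition on $X_i$, and let $\xi_j=\Gamma_jZ_{ij}/p$ for $j\in I_2$. These vectors are independent and $\sum\E\xi_j=G_u(X_i)$. By \eqref{Z} and \eqref{Gamma}, $|\E\xi_j|\le b/N$ and $\E|\xi_j|^2\le b^2/N$, where $b=\RR^C$.

We estimate a monomial $y_{s_1}\cdots y_{s_l}$ at $y=G_u(X_i)$ by
$$\sum_{j_1,\dots,j_l\ \mathrm{distinct}}(\xi_{j_1})_{s_1}\cdots(\xi_{j_l})_{s_l}.$$
Up to factorials, these sums are the coefficients of $\prod_j(1+\xi_j\cdot t)$, so they are computable in $N^C$ operations. The bias comes from the omitted tuples with a repeated index, and is at most $l^2b^l/N$. To bound the second moment, group pairs of tuples by the number $r$ of indices they share. This gives the bound
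$$\sum_{r=0}^l\binom lr^2r!\,b^{2l}\le(4lb^2)^l .$$

Let $\widehat P$ be the resulting estimate of $P(G_u(X_i)-z)$. As $l\le4q(k-1)$, its second moment is at most $V$ and its bias is at most $V/N$, where $V=\RR^{C(k-1)}\le N^{Cc_0}$. The last constant $C$ does not depend on $c_0$, so we can arrange that $V\le N^\e$.

Put $U_i^\lambda=\mathbf 1\{|S_i-u|\le3h_0\}\,\widehat P$. The first factor uses only $I_1$ and the second only $I_2$, so they are independent given $X_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $L=\lceil C\log N\rceil$. Choose $2L$ disjoint subsets of $I_3$, each of size $\lfloor a/(2L)\rfloor$, and group them in $L$ pairs. For one pair $(B,B')$ put
$$T_\lambda=\frac1{|B|}\sum_{i\in B}U_i^\lambda,\qquad T_{\lambda\lambda'}=\frac1{p|B|^2}\sum_{i\in B,\,j\in B'}U_i^\lambda U_j^{\lambda'}Z_{ij}.$$
Given the points, all factors in each summand are independent. Also $|\E(U_i^\lambda\mid X_i)|\le2\pi_u(X_i)$. By Lemma \ref{unbiased} and \eqref{cell},
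$$|\E T_\lambda-m_\lambda|\le CN^{\e-1}h_0^n,\qquad\Big|\E T_{\lambda\lambda'}-\iint W\,(\kappa_\lambda\otimes\kappa_{\lambda'})\,d\mu\,d\mu\Big|\le CN^{\e-1}h_0^{2n}.$$
Two summands of $T_{\lambda\lambda'}$ are independent unless they share an index. Separating the cases of one and two shared indices, we get for each component
$$\operatorname{Var}T_\lambda\le\frac{CN^\e h_0^n}{|B|},\qquad\operatorname{Var}T_{\lambda\lambda'}\le\frac{CN^\e h_0^{3n}}{|B|}+\frac{CN^{2\e}h_0^{2n}}{p|B|^2}.$$

Now use $h_0\le h\log N$, $h^{-2}\le\Delta\log^2N$ and $|B|\ge cN/\log N$. The first variance divided by $h^{2n+8}$, and the second divided by $h^{4n+8}$, are at most
$$N^{3\e-1}\big(\Delta^{(n+8)/2}+\Delta^{n+3}\big)\le2N^{3\e-1/(n+4)}=o(1).$$
Similarly, the two biases are $o(h^{n+4})$ and $o(h^{2n+4})$.

Let $\widehat m_\lambda$ and $\widehat T_{\lambda\lambda'}$ be the componentwise medians over the $L$ independent pairs. By the inequalities of Chebyshev and Hoeffding and a union bound over the labels, with probability at least $1-1/N$ all their errors are at most $h^{n+4}$ and $h^{2n+4}$, respectively. Put
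$$\mathcal L=\{\lambda:\widehat m_\lambda\ge2c_2h^n\},\qquad d\nu_\lambda=\frac{\kappa_\lambda\,d\mu}{m_\lambda},\qquad\widehat W(\lambda,\lambda')=\frac{\widehat T_{\lambda\lambda'}+\widehat T_{\lambda'\lambda}}{2\widehat m_\lambda\widehat m_{\lambda'}}.$$
The set $\mathcal L$ contains every label with $m_\lambda\ge3c_2h^n$ and none with $m_\lambda<c_2h^n$. The claims follow from Lemma \ref{weights} and \eqref{tails}.
\end{proof}

\section{Determination of the distances between centres of mass}\label{sec5}

\begin{lemma}\label{centre}
Let $\nu$ be an absolutely continuous probability measure on $M$ with $\int d(x,x_0)^4d\nu(x)\le Ch^4$. Let $b$ minimize $y\mapsto\int d(x,y)^2d\nu(x)$, and let $v$ be the minimum. Then $d(b,x_0)\le Ch$, and for all $y\in M$
$$\Big|\int d(x,y)^2d\nu(x)-d(b,y)^2-v\Big|\le C(d(b,y)+h)^4 .$$
\end{lemma}

\begin{proof}
By minimality, $d(b,x_0)\le2\|d(\cdot,x_0)\|_{L^2(\nu)}\le Ch$. Let $\log_bx$ be a shortest preimage of $x$ under $\exp_b$. The cut locus of $b$ is $\nu$-null, so we may differentiate under the integral at $b$. This gives $\int\log_bx\,d\nu=0$. For all $x,y\in M$,
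$$\big|d(x,y)^2-|\log_bx-\log_by|^2\big|\le C(d(b,x)+d(b,y))^4 .$$
Indeed, this follows from Rauch's comparison theorem if $d(b,x)+d(b,y)\le c$, and it is trivial otherwise. Integrate in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{main} to the first model of Lemma \ref{models}, and write $\widehat W=(\widehat W^0,\widehat W^1,\widehat W^2)$. Let $\alpha(x)=\Psi(x,x)^{1/2}$, and let $\tilde\nu_\lambda$ be the probability measure proportional to $\alpha\nu_\lambda$. Let $b_\lambda$ and $v_\lambda$ be given by Lemma \ref{centre} for $\tilde\nu_\lambda$.

We first find the distances with error $O(h)$. Put $e(\lambda,\lambda')=\min\{\widehat W^1/\widehat W^0,r_1\}$ if $\widehat W^0(\lambda,\lambda')\ge\psi_0/4$, and $e(\lambda,\lambda')=r_1$ otherwise. Recall that $\Psi\ge\psi_0/2$ where $d\le r_1$. So there is $C_3$ such that the $b_\lambda$ are $C_3h$-dense and
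$$|e(\lambda,\lambda')-\min\{d(b_\lambda,b_{\lambda'}),r_1\}|\le C_3h .$$
Pass to a maximal subfamily in which $e\ge(C_3+1)h$ for distinct labels. Its points are $h$-separated and $\hat r/20$-dense, where $\hat r=20(3C_3+2)h$. Call a pair \emph{close} if $e\le\hat r+C_3h$. Every pair at distance at most $\hat r$ is close, and close pairs are at distance $O(h)$.

For a close pair, including $\lambda=\lambda'$, we have $\iint d^4\,d\nu_\lambda d\nu_{\lambda'}\le Ch^4$. By \eqref{Psi}, $\Psi(x,y)=\alpha(x)\alpha(y)+O(d(x,y)^2)$. Hence \eqref{concl} and two applications of Lemma \ref{centre} give
\begin{align*}
S(\lambda,\lambda'):=\frac{\widehat W^2(\lambda,\lambda')}{\widehat W^0(\lambda,\lambda')}&=\sigma^2+\iint d^2\,d\tilde\nu_\lambda\,d\tilde\nu_{\lambda'}+O(h^4)\\
&=\sigma^2+v_\lambda+v_{\lambda'}+d(b_\lambda,b_{\lambda'})^2+O(h^4).
\end{align*}
The unknown terms $\sigma^2$, $v_\lambda$ and $v_{\lambda'}$ cancel in
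$$Q=S(\lambda,\lambda')-\tfrac12S(\lambda,\lambda)-\tfrac12S(\lambda',\lambda')=d(b_\lambda,b_{\lambda'})^2+O(h^4).$$

Put $\tilde d=\max(Q,0)^{1/2}$ for close pairs and $\tilde d=\hat r$ for the others. Since distinct points are $h$-separated, $\tilde d=d+O(h^3)$ on close pairs. Choose a constant $K\ge\Lambda^2$ such that $\hat\delta=K\hat r^3$ exceeds this error. Proposition A now yields $(M^*,g^*)$, with bi-Lipschitz constant $1+C_nK\hat r^2\le1+Ch^2$ and with the bounds in (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Proposition \ref{main} gives numbers $\widehat\phi(\lambda,\lambda')=\phi(d(x_\lambda,x_{\lambda'}))+O(h)$. Moving the points by $O(h)$, we may assume that they are distinct. Fix a label $\lambda_0$, and join $\lambda$ to $\lambda'$ if $\widehat\phi(\lambda,\lambda')\ge\widehat\phi(\lambda_0,\lambda_0)-\sqrt h$.

Define $\varrho$ by $\phi(\varrho)=\phi(0)-\sqrt h$. Then $\vartheta=\sqrt h/\varrho$ lies in $[c,C]$. Pairs at distance at most $\varrho-Ch$ are joined, and pairs at distance at least $\varrho+Ch$ are not. Subdividing a shortest geodesic, we see that the graph distance of a pair at distance $d$ lies between $d/(\varrho+Ch)$ and $1+d/(\varrho-Ch)$. So $\sqrt h$ times the graph distance equals $\vartheta d+O(\sqrt h)$. Apply Proposition A to $(M,\vartheta^2g)$ with $\hat\delta=C\sqrt h$.
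\end{proof}

\section{Lower bounds}\label{sec6}

In this section constants depend only on $n$ and $\sigma$, and $k=\lceil\log N\rceil$.

\subsection{A family of metrics}

Let $M=(\R/2\Z)\times(\R/\Z)\times(\R/2\Z)^{n-2}$, with coordinates $(x,y)$, where $y=(y_1,\dots,y_{n-1})$. Let $\mu$ be normalized Lebesgue measure, and write $|\cdot|$ for the flat distance. Fix a smooth function $a:\R/\Z\to[0,1]$, supported in $[-\frac1{20},\frac1{20}]$, with $A=\int a>0$. For a small $h$ with $1/h\in\Z$, and for $u\in\R$, put
\begin{gather*}
g_u=dx^2+(1+f_u)^2dy_1^2+dy_2^2+\dots+dy_{n-1}^2,\\
f_u=\e_0h^2\Big(a(y_1)\cos\frac{2\pi x}h+a(y_1-\tfrac12)\cos\frac{2\pi(x-u)}h\Big).
\end{gather*}
Note that $g_{u+h}=g_u$. The metric is the product of a flat torus and a surface of curvature $-\partial_x^2f_u/(1+f_u)=O(1)$. Its Christoffel symbols are $O(h)$, so it has no closed geodesic shorter than $1/2$. By Klingenberg's lemma, \eqref{geom} holds with fixed constants.

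\begin{lemma}\label{systole}
If the constant $\e_0>0$ is small, then $d_{Lip}((M,g_0),(M,g_{h/2}))\ge ch^2$.
\end{lemma}

\begin{proof}
An $L$-bi-Lipschitz homeomorphism changes the least length of a noncontractible loop by a factor of at most $L$. For $g_0$, a $y_1$-circle at $x=h/2$ has length $1-2A\e_0h^2$.

For $g_{h/2}$, loops outside the class of the $y_1$-circle and its inverse have length at least $2-Ch^2$. Consider a loop in this class, along which the lift of $x$ has oscillation $\omega$. We have $\int_0^1f_{h/2}(x,y_1)\,dy_1=0$ for each $x$, and $|\partial_xf_{h/2}|\le C\e_0h$. The loop passes through every value of $y_1$, so along it
$$\int(1+f_{h/2})|dy_1|\ge1-C\e_0h\omega,\qquad\int|dx|\ge2\omega.$$
Its squared length is therefore at least $4\omega^2+1-C\e_0h\omega\ge1-C\e_0^2h^2$.
\end{proof}

Next we define $\Psi$. There is an even smooth real function $\rho$, supported in $[-1,1]$, with
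\begin{equation}\label{rho}
\|\rho\|_{L^2}=1,\qquad\|\rho^{(l)}\|_{L^2}\le l!\,(C\log^2(l+2))^l,\quad l\ge1.
\end{equation}
To obtain it, convolve the uniform densities on centred intervals of lengths $a_j=c/((j+1)\log^2(j+2))$, $j\ge0$, and normalize. Before normalization, the $l$th derivative is bounded by $2^l/(a_0\cdots a_l)$; see \cite[Theorem 1.3.5]{Ho}.

Put $r=1/50$. Let $\psi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,r/16]$ and to $0$ on $[r/8,\infty)$. Let $\zeta,\zeta'$ be independent, with $100\zeta/r$ and $100\zeta'/r$ having density $\rho^2$. Set
\begin{equation}\label{Psidef}
\Psi((x,y),(x',y'))=\E\,\psi\big(|(x+\zeta,y)-(x'+\zeta',y')|\big).
\end{equation}
This function is smooth and symmetric. It equals $1$ near the diagonal and vanishes at flat distances greater than $r/4$. Thus it is admissible for every $g_u$, with fixed constants.

\subsection{An enlarged set of observations}

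We now give the observer more information, in a form that splits into independent pieces. Let $\tau=c_3\Delta^{-1/2}$, where $c_3$ is a small constant, and assume that $h\le\tau$. Generate the sample as $X_i=(\bar x_i+v_i,y^i)$. Here the points $\bar X_i=(\bar x_i,y^i)$ are independent and uniform. The offsets $v_i$ are independent of them and of each other, with density $\rho_\tau^2$, where $\rho_\tau=\tau^{-1/2}\rho(\cdot/\tau)$.

Select each pair independently with probability $p$. Call a selected pair $e=ij$ an \emph{edge} if $\ell_e:=|\bar X_i-\bar X_j|\le r/2$. If $\ell_e>r/2$, then $\Psi(X_i,X_j)=0$. For an edge, let $t_e\in[-1,1]$ represent $\bar x_i-\bar x_j$, and put
$$\ell(t)=(t^2+|y^i-y^j|^2)^{1/2},\quad\beta_e=\ell'(t_e),\quad R_e=d_{g_u}(X_i,X_j)-\ell_e-\beta_e(v_i-v_j).$$

Let $\chi:\R/\Z\to[0,1]$ be $10$-Lipschitz, equal to $0$ on $[-\frac15,\frac15]$ and to $1$ on $[\frac3{10},\frac7{10}]$. Put $\chi_i=\chi(y^i_1)$. The next lemma describes what happens when the points slide together with the second band.

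\begin{lemma}\label{shear}
Fix $u$ and $z_i,z_j\in[-2\tau,2\tau]$. Let $R_e(t)$ be the value of $R_e$ for the metric $g_{u+t}$ and the offsets $v_i=z_i+t\chi_i$, $v_j=z_j+t\chi_j$. Then $R_e(t)$ extends holomorphically to the complex disc $|t|\le\tau$, and there
$$|R_e(t)|\le\e_e:=\frac{C\tau^2}{\tau+\ell_e}.$$
\end{lemma}

\begin{proof}
The distance $d_{g_u}$ differs from the flat one by $O(h^2)$. Also
$$|\ell(t_e+s)-\ell_e-\beta_es|\le C\min\{|s|,s^2/\ell_e\}.$$
This gives the bound at $t=0$.

For real $|t|\le\tau$, a shortest path between the two points stays within flat distance $2r$ of the first. If $y^i_1$ is within $1/10$ of $0$, then neither the points nor the metric near them depend on $t$. If it is within $1/10$ of $1/2$, then the points and the metric near them are all translated by $t$. In both cases $R_e(t)$ is constant.

Otherwise the path lies in the flat region. With $t_0=t_e+z_i-z_j$ and $\chi_e=\chi_i-\chi_j$,
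$$R_e(t)-R_e(0)=\big[\ell(t_0+t\chi_e)-\ell(t_0)-\ell'(t_0)t\chi_e\big]+(\ell'(t_0)-\beta_e)t\chi_e .$$
We have $|\chi_e|\le10|y^i-y^j|\le10\ell(t_0)$. The function $s\mapsto\ell(t_0+s)$ is holomorphic and bounded by $2\ell(t_0)$ for $|s|\le\ell(t_0)/2$. So the bracket is holomorphic and $O(\tau^2)$. Finally $|\ell'(t_0)-\beta_e|\le4\tau/|y^i-y^j|$, so the last term is also $O(\tau^2)$.
\end{proof}

For each edge we reveal five numbers,
\begin{equation}\label{five}
v_i+\zeta,\qquad v_j+\zeta',\qquad v_i+\eta',\qquad v_j+\eta'',\qquad R_e+\eta'''.
\end{equation}
The noises are independent, also for different edges. The variables $\zeta,\zeta'$ are as in \eqref{Psidef}, and the other three are $N(0,\sigma^2/3)$.

From these numbers, the edges and the $\bar X_i$, one can simulate the original data without knowing $u$. The first two numbers and a coin flip produce $Y_{ij}$, by \eqref{Psidef}. For $D_{ij}$, take
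$$\ell_e+\beta_e\big((v_i+\eta')-(v_j+\eta'')\big)+(R_e+\eta''')$$
and add an independent $N(0,\frac23\sigma^2(1-\beta_e^2))$ variable. So it suffices to bound the total variation distance for the enlarged observations.

Only the fifth number involves two offsets, and it rarely carries any information.

\begin{lemma}\label{split}
Let $\mathsf g$ be the standard Gaussian density and $0<\e\le1$. There are $\pi\in(0,4\e]$ and probability densities $\mathsf p_*$ and $\mathsf p_s$ such that
$$\mathsf g(\,\cdot-s)=(1-\pi)\mathsf p_*+\pi\mathsf p_s,\qquad-\e\le s\le\e.$$
The map $s\mapsto\sqrt{\mathsf p_s}\in L^2(\R)$ extends holomorphically to the complex disc $|s|\le\e$, with norm at most $C$.
\end{lemma}

\begin{proof}
Let $m(t)=\mathsf g(t)e^{-2\e(1+|t|)}$ and $\pi=1-\int m$, so that $c\e\le\pi\le4\e$. Put $\mathsf p_*=m/(1-\pi)$. Then $\pi\mathsf p_s=m\,(e^\omega-1)$, where $\omega=st-s^2/2+2\e(1+|t|)$. For complex $|s|\le\e$ we have $\operatorname{Re}\omega>0$. So $e^{\omega/2}(1-e^{-\omega})^{1/2}$ is a holomorphic square root of $e^\omega-1$. The norm bound follows from $|e^\omega-1|\le3\e(1+|t|)e^{3(1+|t|)}$.
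\end{proof}

After rescaling, we apply this to the fifth number in \eqref{five}; note that $\e_e\le C\tau$ is small. Thus each edge is declared \emph{active} with a probability $\pi_e\le C\e_e$ that depends only on $\bar X_i$ and $\bar X_j$. On an inactive edge, the law of the fifth number involves neither $u$ nor the offsets, and we may discard it.

Let $\mathcal A$ consist of the $\bar X_i$, the edges and the list of active edges, and reveal $\mathcal A$ as well. It is independent of the offsets, and its law does not depend on $u$. A \emph{cluster} is a connected component of the graph of active edges.

\begin{lemma}\label{clusters}
If $c_3$ is small, then with probability at least $1-C/N$ every cluster has fewer than $k$ vertices, has at most $k+5$ active edges, and meets at most $9\Delta k$ edges.
\end{lemma}

\begin{proof}
Since $n\ge2$, the function $1/|\cdot|$ is integrable on $M$. So, given $\bar X_i$, the pair $ij$ is an active edge with probability at most $Cp\tau^2\le e^{-3}/N$. By Cayley's formula, the expected number of active trees with $l$ vertices is at most
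$$\binom Nl l^{l-2}(e^{-3}/N)^{l-1}\le Ne^{3-2l}.$$
For $l=k$ this is at most $C/N$, and its sum over all $l$ is at most $CN$.

Now condition on the $\bar X_i$ and on a given tree with $l<k$ vertices being active. The number of other edges meeting it is dominated by $\mathrm{Bin}(kN,p)$. It exceeds $8\Delta k$ with probability at most $e^{-8k}$. The number of other active edges between its vertices is dominated by $\mathrm{Bin}(k^2,Cp\tau)$, where $p\tau\le N^{-1/2}$. It exceeds $5$ with probability at most $CN^{-2}$. Sum over the trees.
\end{proof}

\subsection{Estimates for one cluster}

Fix $\mathcal A$ with the properties in Lemma \ref{clusters}. Attach to a cluster those numbers among the first four in \eqref{five} that involve its offsets, and the fifth numbers of its active edges. The observations attached to different clusters are independent given $\mathcal A$. Let $P_u$ be their density for one cluster.

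\begin{lemma}\label{derivative}
For all $u$, $\|\partial_u^kP_u\|_{L^1}\le\big(C\sqrt\Delta\,k\log^2(k+2)\big)^k$.
\end{lemma}

\begin{proof}
In the integral over the offsets that defines $P_{u+t}$, substitute $v_i=z_i+t\chi_i$. For small real $t$ this gives
$$P_{u+t}(o)=\int\Theta_t(z,o)^2\,dz .$$
Here $\Theta_t$ is the product of the factors $\rho_\tau(z_i+t\chi_i)$ and of one factor for each observation, namely the square root of its conditional density. It vanishes unless all $|z_i|\le2\tau$.

Regard $\rho_\tau(z_i+t\chi_i)$ as an element of $L^2(dz_i)$. Regard each other factor, for fixed $z$, as an element of $L^2$ in its own observation. Then every factor is a smooth curve $\varphi(t)$ of real unit vectors, and
$$\|\varphi^{(l)}(0)\|\le l!\,(b\log^2(l+2))^l,\qquad l\ge1,$$
uniformly in $z$. For the first four kinds of observation, which are translates of fixed densities, we can take $b=C$. For the factors $\rho_\tau$ we can take $b=C/\tau$, by \eqref{rho}. For active edges we can also take $b=C/\tau$, by Lemmas \ref{shear} and \ref{split} and Cauchy's estimates. By Lemma \ref{clusters},
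$$\max b\le C\sqrt\Delta,\qquad\sum b^2\le C\Delta k .$$

Let $\tilde\varphi$ be the Taylor polynomial of $\varphi$ of degree $k$. Choose $t_1=c\Delta^{-1/2}/\log^2(k+2)$ so that $bt_1\log^2(k+2)\le1/2$ for all factors. Since $\varphi(0)\perp\varphi'(0)$, for complex $|t|\le t_1$ we have
$$\|\tilde\varphi(t)\|\le\big(1+|t|^2\|\varphi'(0)\|^2\big)^{1/2}+b^2|t|^2\sum_{l\ge2}2^{2-l}\log^4(l+2)\le1+Cb^2|t|^2 .$$
Integrate first over the observations and then over $z$. We find that the product of the $\tilde\varphi(t)$ has $L^2$ norm at most $\exp(Ct_1^2\Delta k)\le e^{Ck}$.

This product has the same derivatives at $t=0$ as $\Theta_t$, up to order $k$. Cauchy's estimates give $\|\partial_t^l\Theta_t|_{t=0}\|_{L^2}\le l!\,t_1^{-l}e^{Ck}$ for $l\le k$. By the Leibniz rule and the Cauchy--Schwarz inequality,
$$\|\partial_u^kP_u\|_{L^1}\le(k+1)\,k!\,t_1^{-k}e^{Ck}\le(Ck/t_1)^k.\qedhere$$
\end{proof}

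\begin{proof}[Proof of Theorem \ref{thm2}]
(1) The function $u\mapsto P_u$ has period $h$, so each of its derivatives has mean zero over a period. Hence
$$\|P_0-P_{h/2}\|_{L^1}\le h\sup_u\|\partial_uP_u\|_{L^1}\le\dots\le h^k\sup_u\|\partial_u^kP_u\|_{L^1}.$$
Choose $h$ comparable to $c\,\Delta^{-1/2}/(k\log^2(k+2))$, with $c$ small and $1/h\in\Z$. Then $h\le\tau$, and by Lemma \ref{derivative} the right side is at most $e^{-2k}\le N^{-2}$.

Sum over the at most $N$ clusters and add the exceptional probability in Lemma \ref{clusters}. The total variation distance between the data for $g_0$ and $g_{h/2}$ is then at most $C/N$. By Lemma \ref{systole}, their Lipschitz distance is at least $ch^2\ge c/(\RR(\log\log N)^4)$.

(2) Take the flat torus $\R^n/\Z^n$, and the product of $\R^{n-2}/\Z^{n-2}$ with the flat Klein bottle made from a unit square. Use the uniform measures and $\Psi=\psi(d)$. Select each pair with probability $p$, and keep it with probability $\Psi$.

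In both manifolds all balls of radius $r$ are Euclidean, and the total volume is $1$. So if the selected pairs form a forest, the numbers $\min\{d(X_i,X_j),r\}$ along it are i.i.d., with the same law in both models. Given such a forest, the data therefore have the same law. By Harris's inequality, the selected pairs form a forest with probability at least
$$\prod_{l\ge3}(1-p^l)^{N^l/(2l)}\ge\exp\Big(-\sum_{l\ge3}\frac{\Delta^l}l\Big)\ge1-\Delta .\qedhere$$
\end{proof}

\section*{Appendix A: The deterministic reconstruction theorem}

The following is the proposition proved in Appendix A of \cite{FILN}. It strengthens \cite[Corollary 1.10]{FIKLN}, and its proof is algorithmic.

\begin{propA}
There are $C_n>0$ and $c(n,K)>0$ with the following property. Let $0<\hat\delta<c(n,K)$ and $\hat r=(\hat\delta/K)^{1/3}$. Let $M$ be a closed $n$-manifold with $|\Sec_M|\le K$ and $\inj M>2\hat r$, and let $\mathcal X\subset M$ be finite and $\hat r/20$-dense. Suppose that $\tilde d:\mathcal X\times\mathcal X\to[0,\infty)$ satisfies
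$$|\tilde d-d|\le\hat\delta\ \hbox{ where }d<\hat r,\qquad\tilde d>\hat r-\hat\delta\ \hbox{ where }d\ge\hat r .$$
Put $\e=C_nK^{1/3}\hat\delta^{2/3}$. From the values of $\tilde d$ one can construct a closed Riemannian manifold $M^*$ that admits a $(1+\e)$-bi-Lipschitz diffeomorphism onto $M$ and satisfies
$$|\Sec_{M^*}|\le C_nK,\qquad\inj M^*\ge\min\{(C_nK)^{-1/2},(1-\e)\inj M\}.$$
\end{propA}

\end{document}
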